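\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\pf}[1]{\medskip\noindent{\bf #1}\ }
\newcommand{\qed}{\hfill$\Box$\medskip}

\begin{document}
\begin{center}
{\bf\Large Weighted Fractional and Sub-Fractional Brownian Motions\\[.25cm]
with Arbitrary Weights}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
For an arbitrary non-negative locally integrable function $f$ we determine when
$$
\int_0^{s\wedge t}f(u)[(s-u)^b+(t-u)^b]\,du,\qquad b>-1,
$$
is a covariance. The admissible values of $b$ are given by $|b|\le\beta_Q(f)$, where $0\le\beta_Q(f)\le1$. A number $\beta\in(0,1)$ is admissible if and only if a fractional Riccati inequality has a solution. For $f(u)=u^a$ this gives the theorem of Bojdecki, Gorostiza and Talarczyk. We prove the same results for the weighted sub-fractional kernel. In particular, that kernel with weight $u^a$ is a covariance if and only if $|b-1|\le\min(2,2+a)$, which answers a question of L\'opez-Mimbela, Murillo-Salas and Ram\'{\i}rez-Gonz\'alez. We compute $\beta_Q(f)$ for weights with a jump or a power singularity, and we find the critical exponents of all non-increasing weights up to absolute constants.
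\end{abstract}

\section{Introduction}

Two families of Gaussian processes that arise from occupation times of particle systems have covariances of the form
\begin{align}
Q_{f,b}(s,t)&=\int_0^{s\wedge t}f(u)[(s-u)^b+(t-u)^b]\,du,\label{Q}\\
S_{f,b}(s,t)&=\frac1{1-b}\int_0^{s\wedge t}f(u)[(s-u)^b+(t-u)^b-(s+t-2u)^b]\,du,\label{S}
\end{align}
where $s,t\ge0$, $b>-1$, and $S_{f,1}$ is defined by letting $b\to1$. The particle systems produce power weights $f$ and only some values of $b$. In this paper we characterize all the pairs $(f,b)$ for which the processes exist.

The kernel (\ref{Q}) with $f(u)=u^a$, $a>-1$, defines the {\it weighted fractional Brownian motion} of Bojdecki, Gorostiza and Talarczyk. Their main result \cite[Theorem 2.1]{BGT} states that this kernel is positive-definite exactly when $|b|\le\min(1,1+a)$. For other weights we know only of sufficient conditions. For instance, if $0<b<1$, their result and the Schur product theorem show that it suffices for $u^{1-b}f(u)$ to be non-decreasing. Conditions of monotonicity type for related kernels are used in the theory of time-fractional gradient flows \cite{QTY,LQX}.

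The kernel (\ref{S}) with $f=1$ gives the sub-fractional, logarithmic and negative sub-fractional processes of \cite{BGT}, and it is a covariance for $-1<b\le3$. With $f(u)=u^a$ it defines the {\it weighted sub-fractional Brownian motion} of L\'opez-Mimbela, Murillo-Salas and Ram\'{\i}rez-Gonz\'alez \cite{LMR}. They decided the question of existence except in the region $2<b\le a+3$, which they left as an open problem \cite[Remark 2.8]{LMR}. Ram\'{\i}rez-Gonz\'alez \cite{R} introduced general weights in (\ref{S}), proved that $[0,2]$ is the set of those $b$ for which {\it every} weight gives a covariance, and noted that the problem for power weights remained open.

We will show that each weight has two critical exponents $0\le\beta_S(f)\le\beta_Q(f)\le1$ such that the ranges of existence are
$$
|b|\le\beta_Q(f)\quad\hbox{for (\ref{Q})},\qquad |b-1|\le1+\beta_S(f)\quad\hbox{for (\ref{S})}.
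$$
We then characterize the exponents. For $0<\beta<1$ we have $\beta\le\beta_Q(f)$ if and only if there is a positive function $h$ such that, in a weak sense,
\begin{equation}\label{ric}
\frac{D_+^\beta(fh)}{fh}+\frac{D_-^\beta h}{h}\ge0\quad\hbox{on }(0,\infty).
\end{equation}
Here $f=0$ on the negative half-line, and
$$
D^\beta_\pm g(u)=\frac{\beta}{\Gamma(1-\beta)}\int_0^\infty\frac{g(u)-g(u\mp z)}{z^{1+\beta}}\,dz
$$
are the Marchaud derivatives. There is an analogous criterion for $\beta_S(f)$. No regularity, monotonicity or growth condition is imposed on $f$. For $f(u)=u^a$ both exponents equal $\min(1,1+a)$, so in the region left open in \cite{LMR} the process exists if and only if $b\le3$.

The criterion is not a closed formula, and we do not obtain one for a general weight. Section 3 gives explicit answers for two classes, which show that the exponents depend on more than the growth of $f$. For example, if $f$ drops from $1$ to $\kappa<1$ at a single point, then $\beta_Q(f)=\frac2\pi\arcsin\sqrt\kappa$, whereas $\beta_S(f)$ is of order $\kappa$.

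Several ideas in the proofs come from elsewhere. Deciding the positivity of a quadratic form by means of a positive supersolution is the Allegretto--Piepenbrink principle (see \cite{LSV}). Its Riccati form for differential operators with rough coefficients is in \cite{MV}, and identity (\ref{picone}) below is a non-local ground state representation as in \cite{FS}. Our comparison of different exponents uses the integral formula for fractional powers as it is used for accretive operators \cite{Ka} and for operator means \cite{Ko}. The exclusion of $b>3$ adapts the two-point test of \cite{BGT}.

\section{Existence for an arbitrary weight}

\subsection{Results}

By a {\it weight} we mean a Borel function $f\ge0$ on $\R$ that vanishes on $(-\infty,0)$ and satisfies $0<\int_0^tf<\infty$ for all $t>0$. The first inequality is only a normalization, since an initial interval on which $f=0$ is removed by a time shift. We always take $b>-1$; otherwise the integrals diverge. A {\it covariance} is a kernel that is finite everywhere and positive-definite.

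\begin{theorem}\label{T1}
For every weight $f$ there are numbers $0\le\beta_S(f)\le\beta_Q(f)\le1$ such that:

\noindent (1) $Q_{f,b}$ is a covariance if and only if $|b|\le\beta_Q(f)$.

\noindent (2) $S_{f,b}$ is a covariance if and only if $|b-1|\le1+\beta_S(f)$.

\noindent (3) Each of the equalities $\beta_Q(f)=1$ and $\beta_S(f)=1$ holds if and only if $f$ is a.e.\ equal to a non-decreasing function.
\end{theorem}

For $0<\beta<1$ consider the symmetric measures on $[0,\infty)^2$
$$
\Pi^Q_\beta(dx,dy)=\frac{dx}{x^{1+\beta}}\,\delta_0(dy)+\delta_0(dx)\,\frac{dy}{y^{1+\beta}},\qquad
\Pi^S_\beta(dx,dy)=\frac{dx\,dy}{(x+y)^{2+\beta}}.
$$
Let $\Pi$ be one of them. If $\log f$ and $\log h$ belong to $L^1_{\rm loc}(0,\infty)$, put
$$
R(u;x,y)=\frac{f(u-x)\,h(u-x+y)}{f(u)\,h(u)}\quad\hbox{for }x<u,\qquad R(u;x,y)=0\quad\hbox{for }x\ge u,
$$
and for $0\le\psi\in C_c^\infty(0,\infty)$ put
\begin{equation}\label{R}
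\cR_{f,h}(\psi)=\int\Pi(dx,dy)\int_0^\infty\psi(u)[1-R(u;x,y)]\,du.
\end{equation}
We will see that this is well defined in $[-\infty,\infty)$.

\begin{theorem}\label{T2}
Let $f$ be a weight, $0<\beta<1$, $K\in\{Q,S\}$ and $\Pi=\Pi_\beta^K$. Then $\beta\le\beta_K(f)$ if and only if $\log f\in L^1_{\rm loc}(0,\infty)$ and there is a positive function $h$ with $\log h\in L^1_{\rm loc}(0,\infty)$ such that
\begin{equation}\label{crit}
\cR_{f,h}(\psi)\ge0\quad\hbox{for all }0\le\psi\in C_c^\infty(0,\infty).
\end{equation}
\end{theorem}

\begin{remark}\label{Rem}
{\rm Suppose that for some $\alpha>\beta$ the functions $w=\log f$ and $w=\log h$ both satisfy $\int_J|w(u+z)-w(u)|\,du=O(|z|^\alpha)$ as $z\to0$, for each compact $J\subset(0,\infty)$. Since $1-R\le\min(1,|\log R|)$, the integrations in (\ref{R}) can then be interchanged, and (\ref{crit}) says that $\int(1-R)\,d\Pi\ge0$ for a.e.\ $u$. For $K=Q$ this is (\ref{ric}). For $h=1$ it becomes $D_+^\beta f\ge0$ for both kernels, because the first marginal of $\Pi$ on $(0,\infty)$ is a multiple of $x^{-1-\beta}dx$.}
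\end{remark}

\begin{corollary}\label{C}
(1) Let $\beta>0$. The class of weights with $\beta_K(f)\ge\beta$ is closed under geometric means $f_1^\theta f_2^{1-\theta}$, $0<\theta<1$, and under multiplication by positive non-decreasing functions.

\noindent (2) Let $a>-1$ and let $f$ be a weight such that $u^{-a}f(u)$ is non-decreasing and $f(u)=O(u^{a+\varepsilon})$ as $u\to\infty$ for each $\varepsilon>0$. Then $\beta_Q(f)=\beta_S(f)=\min(1,1+a)$.

\noindent (3) For $f(u)=u^a$ and $a,b>-1$, the kernel $S_{f,b}$ is a covariance if and only if
$$
-1-a\le b\le\min(3,3+a).
$$
\end{corollary}

\subsection{Proofs}

Fix a smooth probability density $\rho$ that is positive on $(0,1)$ and zero elsewhere, and let $\rho_\varepsilon=\varepsilon^{-1}\rho(\cdot/\varepsilon)$. Test functions are real. Both kernels can be written as
$$
K(s,t)=\int f(u)k(s-u,t-u)\,du,
$$
where $k\ge0$ is continuous on $(0,\infty)^2$ and zero elsewhere. If $b\ge0$, then $k$ is bounded on bounded sets. If $b<0$, then $k(x,y)$ is comparable to $x^b+y^b$ on $(0,\infty)^2$. In all cases $K(s,t)$ and $K(t,t)$ are locally integrable.

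\begin{lemma}\label{L1}
$K$ is a covariance if and only if $\iint K(s,t)\phi(s)\phi(t)\,ds\,dt\ge0$ for all $\phi\in C_c^\infty(\R)$. If this holds and $b<0$, then $K(s,s)\le CK(t,t)$ for all $s<t$.
\end{lemma}

\pf{Proof}
If $K$ is a covariance, take the expectation of $n^{-2}\sum_{i,j\le n}K(t_i,t_j)\phi(t_i)\phi(t_j)$, with $t_i$ independent and uniform on a large interval, and let $n\to\infty$.

Conversely, the condition implies that $K_\varepsilon=K*(\rho_\varepsilon\otimes\rho_\varepsilon)$ is positive-definite. This kernel corresponds to $k_\varepsilon=k*(\rho_\varepsilon\otimes\rho_\varepsilon)$, which tends to $k$ everywhere. If $b\ge0$, then $K_\varepsilon\to K$ by bounded convergence.

Let $b<0$. Considering $x\ge2\varepsilon$ and $x<2\varepsilon$ separately, we get $\int_0^x\rho_\varepsilon(z)(x-z)^bdz\le Cx^b$, hence $k_\varepsilon\le Ck$. By dominated convergence, $K$ is positive-definite on the set $E=\{t:K(t,t)<\infty\}$, which has full measure. For $s<t$ in $E$ we have $cK(s,s)\le K(s,t)\le(K(s,s)K(t,t))^{1/2}$, so $K(s,s)\le CK(t,t)$. By Fatou's lemma this extends to all $s<t$ with $t\in E$. Hence $E$ contains every point.
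\qed

Since $f$ need not have a Laplace transform, we transform the test functions instead. Let $\mathcal G$ be the class of functions $G$ that are holomorphic in $\re p>0$, real on $(0,\infty)$, and satisfy $|G(p)|\le C_ne^{T\re p}|p|^{-n}$ in $\re p\ge1$, for some $T$ and all $n$. The function
$$
g(u)=\frac1{2\pi i}\int_{\re p=1}e^{-pu}G(p)\,dp
$$
is real and smooth, and moving the contour to the right shows that it vanishes for $u>T$. Every $g\in C_c^\infty(\R)$ is obtained in this way, from $G(p)=\int e^{pu}g(u)du$.

A {\it symbol} is a function $\Phi(p,q)$ that is holomorphic in $\re p,\re q>0$, real for real $p,q$, and polynomially bounded in $\re p,\re q\ge1$. Put
$$
\Phi[G](u)=\frac1{(2\pi i)^2}\iint_{\re p=\re q=1}e^{-(p+q)u}\Phi(p,q)G(p)G(q)\,dp\,dq.
$$
This function also vanishes for $u>T$. We call $\Phi$ {\it positive} (for the weight $f$) if $\int f\,\Phi[G]\,du\ge0$ for all $G\in\mathcal G$. We use three rules.

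\begin{itemize}
\item[(i)] The symbol $1$ is positive, since $1[G]=g^2$.
\item[(ii)] If $\Phi$ is positive, so is $m(p)m(q)\Phi(p,q)$ for any symbol $m$ of one variable, since $mG\in\mathcal G$.
\item[(iii)] Positivity is preserved by sums, by integrals with respect to positive measures and by pointwise limits, provided that there is domination by a polynomial on $\re p=\re q=1$.
\end{itemize}

For real $\beta$ and $\gamma$ let
$$
\Phi_\beta=p^\beta+q^\beta,\qquad
\Psi_\gamma=\frac{p^\gamma-q^\gamma}{\gamma(p-q)}=\int_0^1(\theta p+(1-\theta)q)^{\gamma-1}d\theta,
$$
where the last expression also defines $\Psi_0$.

\pf{Proof of Theorem \ref{T1}}
{\it Step 1: reduction to symbols.} The double Laplace transform of $(x+y)^b$ is $\Gamma(b+1)(q^{-b-1}-p^{-b-1})/(p-q)$. It follows that
$$
pq\iint e^{-px-qy}k(x,y)\,dx\,dy=\Gamma(b+1)\Phi(p,q),
$$
with $\Phi=\Phi_{-b}$ for $Q_{f,b}$ and $\Phi=\Psi_{1-b}$ for $S_{f,b}$. By Fubini's theorem,
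$$
\iint K(s,t)g'(s)g'(t)\,ds\,dt=\Gamma(b+1)\int f\,\Phi[G]\,du.
$$
The restrictions of the functions $g'$ to $[0,\infty)$ are exactly those of the functions in $C_c^\infty(\R)$. By Lemma \ref{L1}, $K$ is a covariance if and only if $\Phi$ is positive. Moreover $\Phi_\beta=p^\beta q^\beta\Phi_{-\beta}$ and $\Psi_\gamma=p^\gamma q^\gamma\Psi_{-\gamma}$. By (ii), $Q_{f,b}$ is a covariance if and only if $\Phi_{|b|}$ is positive, and $S_{f,b}$ is a covariance if and only if $\Psi_{|b-1|}$ is positive.

\smallskip\noindent
{\it Step 2: large values of $b$.} Let $b>1$ and suppose that $Q_{f,b}$ is the covariance of a process $\xi$. For $r<s$,
$$
E(\xi_s-\xi_r)^2=2\int_r^sf(u)(s-u)^bdu\le2(s-r)^b\int_r^sf.
$$
Divide $[0,t]$ into $n$ equal parts. The triangle and Schwarz inequalities give $Q_{f,b}(t,t)\le2t^bn^{1-b}\int_0^tf\to0$, which is impossible.

For $b\ge2$ we have
\begin{equation}\label{U}
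S_{f,b}(s,t)=b\int_0^s\!\!\int_0^tU(s',t')\,dt'ds',\qquad U(s,t)=\int_0^{s\wedge t}f(u)(s+t-2u)^{b-2}du.
\end{equation}
Let $b>3$ and suppose that $S_{f,b}$ is a covariance. Replacing $f$ by $f*\rho$ replaces the kernel by an average of its translates, so we may assume that $f$ is smooth. The continuous kernel $U$ is positive-definite. The function $V(t)=U(t,t)$ is smooth and positive for $t>0$, and $V(0+)=0$. Since $U(t-\varepsilon,t+\varepsilon)=V(t)+O(\varepsilon^{b-1})$ and $b-1>2$, the inequality
$$
U(t-\varepsilon,t+\varepsilon)^2\le V(t-\varepsilon)V(t+\varepsilon)
$$
gives $VV''-V'^2\ge0$. Thus $\log V$ is convex on $(0,\infty)$, which contradicts $V(0+)=0$.

\smallskip\noindent
{\it Step 3: comparison of exponents.} We have $\Phi_1=2\Psi_2=p+q$ and $\Phi_1[G]=-(g^2)'$. Every non-negative test function is a $C^1$ limit of squares of test functions with a common compact support. Hence $\Phi_1$ is positive if and only if $f'\ge0$ as a distribution, that is, if and only if $f$ is a.e.\ equal to a non-decreasing function.

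Let $0<\alpha<1$ and $\nu_\alpha(d\lambda)=\pi^{-1}\sin(\pi\alpha)\lambda^{\alpha-1}d\lambda$. The formula $z^\alpha=\int_0^\infty z(\lambda+z)^{-1}\nu_\alpha(d\lambda)$, valid for $|\arg z|<\pi$, yields
\begin{align}
\Phi_{\alpha\beta}&=\int\frac{\lambda\Phi_\beta+2p^\beta q^\beta}{(\lambda+p^\beta)(\lambda+q^\beta)}\,\nu_\alpha(d\lambda),\qquad0<\beta\le1,\label{A}\\
\alpha\Psi_{\alpha\gamma}&=\int\frac{\lambda\Psi_\gamma}{(\lambda+p^\gamma)(\lambda+q^\gamma)}\,\nu_\alpha(d\lambda),\qquad0<\gamma<2,\label{B}\\
(1+\alpha)\Psi_{1+\alpha}&=\int\frac{\lambda\Phi_1+pq}{(\lambda+p)(\lambda+q)}\,\nu_\alpha(d\lambda)
=\Phi_\alpha-\int\frac{pq\,\nu_\alpha(d\lambda)}{(\lambda+p)(\lambda+q)}.\label{Cc}
\end{align}
For $0<\gamma<2$ and $\re p\ge1$ we have $|\lambda+p^\gamma|\ge c_\gamma(\lambda+1)$, so rules (i)--(iii) apply to these integrals.

The set of $\beta\in[0,1]$ for which $\Phi_\beta$ is positive is closed and contains $0$. By (\ref{A}) it is an interval $[0,\beta_Q(f)]$. The set of $\gamma\in[0,2]$ for which $\Psi_\gamma$ is positive is closed and contains $1$, since $\Psi_1=1$. By (\ref{B}), and by the first equality in (\ref{Cc}) in the case $\gamma=2$, it is an interval $[0,1+\beta_S(f)]$. The second equality in (\ref{Cc}) gives $\beta_S(f)\le\beta_Q(f)$. Together with Steps 1 and 2, this proves the theorem.
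\qed

For $0<\beta<1$ define
$$
\cF_f(\phi,\varphi)=\int_0^\infty\!\!\int_0^\infty f(u\wedge r)|u-r|^{\beta-1}\phi(u)\varphi(r)\,du\,dr.
$$
As observed in \cite{BGT} for power weights, $Q_{f,\beta}(s,t)=\beta\cF_f(\one_{(0,s)},\one_{(0,t)})$. By approximation with step functions, $\beta\le\beta_Q(f)$ if and only if $\cF_f$ is non-negative definite on bounded Borel functions with bounded support.

\begin{lemma}\label{L2}
If $\beta_Q(f)>0$, then for every $\tau>0$,
$$
\int_0^\tau f(u)\,du\int_\tau^\infty\frac{dr}{r^2f(r)}\le\frac4{\beta_Q(f)^2}.
$$
In particular, $1/f\in L^1_{\rm loc}(0,\infty)$.
\end{lemma}

\pf{Proof}
Let $0<\beta<\beta_Q(f)$ and $m=\min(1/f,n)\one_{(\tau,n)}$. Put $\phi=\one_{(0,\tau)}$, $\varphi(r)=r^{-1-\beta}m(r)$, $F=\int_0^\tau f$ and $I=\int r^{-2}m(r)dr$. Then $\cF_f(\phi,\phi)\le2\tau^\beta F/\beta$ and $\cF_f(\phi,\varphi)\ge FI$. Since $fm\le1$ and
$$
\int_\tau^ru^{-1-\beta}(r-u)^{\beta-1}du=\frac{(r-\tau)^\beta}{\beta r\tau^\beta},
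$$
we have $\cF_f(\varphi,\varphi)\le2\tau^{-\beta}I/\beta$. The Schwarz inequality gives $FI\le4/\beta^2$. Let $n\to\infty$ and $\beta\uparrow\beta_Q(f)$.
\qed

\pf{Proof of Theorem \ref{T2}}
{\it Step 1: the functional $\cR$.} Write $w=\log f$ and $\eta=\log h$. For $x<u$,
$$
\Delta:=\log R=w(u-x)-w(u)+\eta(u-x+y)-\eta(u)
$$
is linear in $(w,\eta)$. If $\psi\ge0$ has compact support in $(\delta,\infty)$, $\delta>0$, then $\cR_{f,h}(\psi)=L(\psi)-\int\psi N\,du$, where
\begin{align*}
L(\psi)&=\Pi(x+y>\delta)\int\psi\,du-\int_{x+y\le\delta}\Pi(dx,dy)\int\psi\Delta\,du,\\
N(u)&=\int_{x+y>\delta}R\,d\Pi+\int_{x+y\le\delta}(R-1-\Delta)\,d\Pi\ \ge0.
\end{align*}
Transferring the shifts to $\psi$ gives
$$
\Bigl|\int\psi\Delta\,du\Bigr|\le(x+y)\|\psi'\|_\infty\int_J(|w|+|\eta|),\qquad x+y\le\delta,
$$
where $J\subset(0,\infty)$ is the closed $\delta$-neighbourhood of the support of $\psi$. Since $\int\min(1,x+y)\,d\Pi<\infty$, the term $L(\psi)$ is finite. So (\ref{R}) is well defined, and it has the following properties.

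\begin{itemize}
\item[(a)] It is concave in $(w,\eta)$, and additive and positively homogeneous in $\psi$.
\item[(b)] By Fatou's lemma, it is upper semicontinuous along sequences $(w_n,\eta_n)$ that converge in $L^1_{\rm loc}(0,\infty)$ and a.e.
\item[(c)] Let $(\psi_i)$ be a sequence of non-negative test functions which, for each $l\ge2$, contains a $C^1$-dense subset of the non-negative test functions supported in $J_l=[1/l,l]$. If (\ref{crit}) holds for all $\psi_i$, then it holds for all $\psi$. Indeed, $N$ is then locally integrable on $(\delta,\infty)$, and $L$ is $C^1$-continuous.
\end{itemize}

\noindent
{\it Step 2: the quadratic form.} In the coordinates $x=\theta z$, $y=(1-\theta)z$ we find that $\int(1-e^{-px-qy})\,d\Pi$ is a positive multiple of $\Phi_\beta$ if $K=Q$, and of $\Psi_{1+\beta}$ if $K=S$. Write $g_x=g(\cdot+x)$. By the preceding proof, $\beta\le\beta_K(f)$ if and only if
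\begin{equation}\label{E}
\cE_f(g):=\int\Pi(dx,dy)\int f\,(g^2-g_xg_y)\,dv\ge0
\end{equation}
for all $g\in C_c^\infty(\R)$. By mollification, it is equivalent to require this for all Lipschitz $g$ with compact support.

Let $f>0$ on $(0,\infty)$, let $\log h$ be locally bounded on $[0,\infty)$, and put $W(x,y)=\int_0^\infty fg^2(1-R)\,du$. The substitution $u=v+x$ gives $W(x,y)=\int f\,(g^2-g_x^2h_y/h_x)\,dv$. Hence
\begin{equation}\label{picone}
\frac{W(x,y)+W(y,x)}2=\int f\,(g^2-g_xg_y)\,dv-\frac12\int f\,\frac{(g_xh_y-g_yh_x)^2}{h_xh_y}\,dv.
\end{equation}

\noindent
{\it Step 3: sufficiency.} Assume (\ref{crit}). For $u\ge0$ put $w_\varepsilon(u)=\int\rho_\varepsilon(r)w(u+\varepsilon+r)dr$, and define $\eta_\varepsilon$ likewise. These functions are smooth on $[0,\infty)$. Let $R_\varepsilon$ and $W_\varepsilon$ correspond to $f_\varepsilon=e^{w_\varepsilon}\one_{[0,\infty)}$ and $h_\varepsilon=e^{\eta_\varepsilon}$. We have
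$$
R_\varepsilon(u;x,y)\le\int\rho_\varepsilon(r)R(u+\varepsilon+r;x,y)\,dr,
$$
by Jensen's inequality if $x<u$, and trivially if $x\ge u$. Therefore, for every $u>0$,
$$
\int(1-R_\varepsilon)\,d\Pi\ge\cR_{f,h}(\rho_\varepsilon(\cdot-u-\varepsilon))\ge0.
$$
For bounded $u$ we have $1-R_\varepsilon\le C\min(1,x+y)+\one_{\{x\ge u\}}$, and $\Pi(x\ge u)$ is a multiple of $u^{-\beta}$. So Fubini's theorem applies and gives $\int W_\varepsilon\,d\Pi\ge0$ for any $g\in C_c^\infty(\R)$. By (\ref{picone}) and the symmetry of $\Pi$, $\cE_{f_\varepsilon}(g)\ge0$.

Finally, $f_\varepsilon\to f$ a.e., and $f_\varepsilon\le\int\rho_\varepsilon(r)f(\cdot+\varepsilon+r)dr$, where the right-hand side tends to $f$ in $L^1(0,T)$ for each $T$. Hence $f_\varepsilon\to f$ in $L^1(0,T)$, and (\ref{E}) follows.

\smallskip\noindent
{\it Step 4: approximate solutions.} Now assume $\beta\le\beta_K(f)$. Then $\beta_Q(f)>0$, so $1/f\in L^1_{\rm loc}(0,\infty)$ by Lemma \ref{L2}. The weights $f_n=f*\rho_{1/n}$ are smooth and positive on $(0,\infty)$. They satisfy (\ref{E}), because $\cE_{f_n}(g)$ is an average of the values of $\cE_f$ at translates of $g$. By Jensen's inequality, $1/f_n\le(1/f)*\rho_{1/n}$ on $(1/n,\infty)$. So $f_n$ and $1/f_n$ are bounded in $L^1(J_l)$ for each $l$. It follows that $w_n=\log f_n$ is bounded in $L^2(J_l)$, and that $w_n\to w=\log f$ a.e.\ and in $L^1_{\rm loc}(0,\infty)$.

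Let $\mathcal H$ be the space of bounded Lipschitz functions on $[0,\infty)$. Let $\eta\in\mathcal H$, $h=e^\eta$ and $0\le\psi\in C_c^\infty(0,\infty)$. The function $g=(\psi/f_n)^{1/2}$ is Lipschitz, being the square root of a non-negative test function. Integrating (\ref{picone}) we obtain
\begin{equation}\label{gs}
\cR_{f_n,h}(\psi)=\cE_{f_n}(g)-\frac12\int\Pi(dx,dy)\int f_n\frac{(g_xh_y-g_yh_x)^2}{h_xh_y}\,dv,
\end{equation}
and all terms are finite. For $h=g+\varepsilon$ the fraction equals
$$
\frac{\varepsilon^2(g_x-g_y)^2}{(g_x+\varepsilon)(g_y+\varepsilon)}\le(g_x-g_y)^2,
$$
and it tends to $0$ as $\varepsilon\to0$. By dominated convergence,
\begin{equation}\label{sup}
\sup_{\eta\in\mathcal H}\cR_{f_n,e^\eta}(\psi)=\cE_{f_n}(g)\ge0.
\end{equation}

We claim that for any finite family $\varphi_1,\dots,\varphi_d$ of non-negative test functions there is $\eta\in\mathcal H$ with $\cR_{f_n,e^\eta}(\varphi_i)>-1/n$ for all $i$. By (a), the set
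$$
\{z\in\R^d:\ \hbox{for some }\eta\in\mathcal H,\ z_i\le\cR_{f_n,e^\eta}(\varphi_i)\hbox{ for all }i\}
$$
is convex. If it were disjoint from $(-1/n,\infty)^d$, the separation theorem would give a probability vector $\lambda$ with $\sum\lambda_iz_i\le-1/n$ on this set. This contradicts (\ref{sup}) for $\psi=\sum\lambda_i\varphi_i$.

Choose $0\le\chi_l\in C_c^\infty(0,\infty)$ with $\chi_l=1$ on $J_l$. Apply the claim to the functions $\psi_1,\dots,\psi_n$ from (c) together with $f_n\chi_2^2,\dots,f_n\chi_n^2$, and call the resulting function $\eta_n$. Adding a constant, we may assume that $\int_1^2\eta_n=0$.

\smallskip\noindent
{\it Step 5: passage to the limit.} Use (\ref{gs}) with $g=\chi_l$. The numbers $\cE_{f_n}(\chi_l)$ are bounded in $n$, and $2\cosh t-2\ge t^4/12$. Hence, for $n\ge l$,
$$
\int\Pi(dx,dy)\int_{\{v+x,\,v+y\in J_l\}}f_n(v)\,(\eta_n(v+x)-\eta_n(v+y))^4\,dv\le C_l.
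$$
If $K=Q$, we keep the part $x=0$. Then the integral of $f_n(v)(\eta_n(v)-\eta_n(r))^4$ over $\{v<r\}\cap J_l^2$ is bounded, and we apply the Schwarz inequality and the bound on $1/f_n$. If $K=S$, we keep the part $0<v<1/l$ and use $\int_0^{1/l}f_n\to\int_0^{1/l}f>0$. In both cases
$$
\sup_n\iint_{J_l^2}(\eta_n(r)-\eta_n(r'))^2\,dr\,dr'<\infty.
$$
Thus $(\eta_n)$ is bounded in each $L^2(J_l)$, and a subsequence converges weakly in all these spaces to a function $\eta$.

By Mazur's lemma there are finite convex combinations $\tilde\eta_n$ of the $\eta_j$, $j\ge n$, that converge to $\eta$ in $L^2_{\rm loc}(0,\infty)$ and a.e. The same combinations $\tilde w_n$ of the $w_j$ converge to $w$ in $L^1_{\rm loc}(0,\infty)$ and a.e. By (a), the functional corresponding to $(\tilde w_n,\tilde\eta_n)$ is at least $-1/n$ at $\psi_1,\dots,\psi_n$. By (b) and (c), $h=e^\eta$ satisfies (\ref{crit}).
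\qed

We recall from \cite{SKM} that for $0<\nu<1$ and $u>0$,
\begin{equation}\label{pow}
D_+^\beta u_+^{-\nu}=\frac{\Gamma(1-\nu)}{\Gamma(1-\nu-\beta)}u^{-\nu-\beta},\qquad
D_-^\beta u^{-\nu}=\frac{\Gamma(\nu+\beta)}{\Gamma(\nu)}u^{-\nu-\beta},
\end{equation}
where $1/\Gamma(0)=0$.

\pf{Proof of Corollary \ref{C}}
(1) For $\beta=1$ use Theorem \ref{T1}(3). For $\beta<1$, geometric means are covered by property (a), and multiplying $f$ by a positive non-decreasing function cannot increase $R$.

\noindent
(2) If $a\ge0$, then $f$ is non-decreasing. Let $a<0$. By (\ref{pow}), $D_+^{1+a}u_+^a=0$ on $(0,\infty)$. So Theorem \ref{T2} with $h=1$, Remark \ref{Rem} and part (1) give $\beta_S(f)\ge1+a$. If $1+a<\beta<1$, the growth condition implies that $Q_{f,-\beta}(t,t)\to0$ as $t\to\infty$. By the last assertion of Lemma \ref{L1}, $Q_{f,-\beta}$ is not a covariance. Hence $\beta_Q(f)\le1+a$.

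\noindent
(3) This follows from (2) and Theorem \ref{T1}(2).
\qed

\section{Evaluation of the critical exponents}

\subsection{Results}

We first consider a jump combined with a zero or a pole at an interior point.

\begin{theorem}\label{T3}
Let $|\delta|<1$ and $\kappa>0$. Let $f(u)=|u-1|^\delta$ for $0\le u<1$ and $f(u)=\kappa|u-1|^\delta$ for $u>1$. Then
$$
\beta_Q(f)=\frac1\pi\arccos\bigl(|1-\kappa e^{i\pi\delta}|-\kappa\bigr).
$$
\end{theorem}

\begin{remark}
{\rm (a) For $\kappa=1$ and $b\in(-1,1]$, the kernel $Q_{f,b}$ is a covariance if and only if $\sin(\pi|\delta|/2)\le\cos^2(\pi b/2)$.

\noindent
(b) For $\delta=0$ and $\kappa<1$ the condition is $\sin^2(\pi b/2)\le\kappa$. In this case $D_+^\beta f(u)\to-\infty$ as $u\downarrow1$. So the condition $D_+^\beta f\ge0$ is not necessary, and the function $h$ in Theorem \ref{T2} cannot be dispensed with.}
\end{remark}

Next we treat all non-increasing weights, which we take to be right-continuous on $(0,\infty)$. Put $F(\tau)=\int_0^\tau f$ and
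$$
M(f)=\sup_{\tau>0}\biggl(F(\tau)\int_\tau^\infty\frac{dr}{r^2f(r)}\biggr)^{1/2},\qquad
A(f)=\sup_{\tau>0}\frac{F(\tau)}{\tau f(\tau)}.
$$

\begin{theorem}\label{T4}
There are absolute constants $c,C>0$ such that for every non-increasing weight $f$,
$$
\frac c{M(f)}\le\beta_Q(f)\le\frac2{M(f)},\qquad\frac c{A(f)}\le\beta_S(f)\le\frac C{A(f)}.
$$
Moreover, $1\le A(f)\le M(f)^2\le A(f)^2$. Hence each of the two exponents is positive if and only if $A(f)<\infty$.
\end{theorem}

For the step weight with $\kappa<1$ we have $M(f)=\kappa^{-1/2}$ and $A(f)=1/\kappa$. Thus the two exponents, which coincide for power weights, can have different orders of magnitude.

\subsection{Proofs}

\pf{Proof of Theorem \ref{T3}}
Let $0<\beta<1-|\delta|$, $\mu=(1-\beta+\delta)/2$ and $\nu=(1-\beta-\delta)/2$. Then $\mu,\nu>0$ and $\mu+\nu+\beta=1$. We show that $\beta\le\beta_Q(f)$ if and only if
\begin{equation}\label{sin}
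4\kappa\sin\pi\mu\,\sin\pi\nu\ge\sin^2\pi\beta.
\end{equation}

Write $z=u-1$. Take $h=|z|^{-\mu}$ for $z<0$ and $h=\lambda z^{-\mu}$ for $z>0$, where $\lambda=2\sin\pi\nu/\sin\pi\beta$. Then $fh=|z|^{-\nu}$ for $-1<z<0$ and $fh=\kappa\lambda z^{-\nu}$ for $z>0$. Extending $fh$ by $|z|^{-\nu}$ to $z<-1$ can only decrease $D_+^\beta(fh)$ on $z>-1$. Let $P=\Gamma(1-\mu)\Gamma(1-\nu)/\pi$, and let $B$ be the Beta function. The contribution of the half-line containing $z$ is given by (\ref{pow}). The contribution of the opposite half-line is obtained from
$$
\frac\beta{\Gamma(1-\beta)}\int_0^\infty\frac{y^{-\nu}\,dy}{(1+y)^{1+\beta}}=\frac{\beta B(1-\nu,1-\mu)}{\Gamma(1-\beta)}=P\sin\pi\beta,
$$
and from the same formula with $\mu$ and $\nu$ interchanged. We find that the left-hand side of (\ref{ric}) is at least
$$
P|z|^{-\beta}(2\sin\pi\nu-\lambda\sin\pi\beta)\quad\hbox{for }z<0,\qquad
Pz^{-\beta}\Bigl(2\sin\pi\mu-\frac{\sin\pi\beta}{\kappa\lambda}\Bigr)\quad\hbox{for }z>0.
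$$
The first expression is zero, and the second is non-negative under (\ref{sin}). The functions $\log f$ and $\log h$ have only a jump and a logarithmic singularity, so Remark \ref{Rem} applies. By Theorem \ref{T2}, (\ref{sin}) is sufficient.

Conversely, let $\phi_\pm=|z|^{\nu-1}\one_{\{\varepsilon<\pm z<1\}}$. Using the ratio of the two variables as a new variable, we see that as $\varepsilon\to0$ the quantities $\cF_f(\phi_+,\phi_+)$, $\cF_f(\phi_-,\phi_-)$ and $\cF_f(\phi_-,\phi_+)$, divided by $\log(1/\varepsilon)$, tend to $2\kappa B(\mu,\beta)$, $2B(\nu,\beta)$ and $B(\mu,\nu)$, respectively. If $\beta\le\beta_Q(f)$, then $B(\mu,\nu)^2\le4\kappa B(\mu,\beta)B(\nu,\beta)$. By the reflection formula this is (\ref{sin}).

Since $2\sin\pi\mu\sin\pi\nu=\cos\pi\delta+\cos\pi\beta$, condition (\ref{sin}) reads $(\cos\pi\beta+\kappa)^2\ge|1-\kappa e^{i\pi\delta}|^2$. As $\cos\pi\beta+\kappa>\kappa-1\ge-|1-\kappa e^{i\pi\delta}|$, this is equivalent to $\beta\le\beta_0$, where $\beta_0$ is the value stated in the theorem. If $\delta\ne0$, then $|1-\kappa e^{i\pi\delta}|>\kappa-\cos\pi\delta$, so $\beta_0<1-|\delta|$. For every $\delta$, Theorem \ref{T1} now gives $\beta_Q(f)=\beta_0$.
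\qed

\pf{Proof of Theorem \ref{T4}}
Write $M=M(f)$ and $A=A(f)$. All constants below are absolute. Clearly $A\ge1$. The bound $A\le M^2$ follows from $f(r)\le f(\tau)$ for $r>\tau$, and the bound $M\le A$ follows by integrating $1/(r^2f)\le A^2f/F^2$.

\smallskip\noindent
{\it Step 1: upper bounds.} The bound for $\beta_Q(f)$ is Lemma \ref{L2}. Let $0<\beta\le\min(\beta_S(f),1/2)$. Fix a non-zero test function $g_0\ge0$ supported in $(1,2)$, and use (\ref{E}) with $\Pi=\Pi^S_\beta$ and $g=g_0(\cdot/\tau)$. The part $v<\tau$ is at most $-c\tau^{-\beta}F(\tau)$. The part $v>\tau$ is at most
$$
C\tau f(\tau)\int\min\bigl(1,(x+y)/\tau\bigr)\,d\Pi\le C\tau^{1-\beta}f(\tau)/\beta.
$$
Hence $\beta\le C/A$, and the bound for $\beta_S(f)$ follows.

\smallskip\noindent
{\it Step 2: interaction of dyadic blocks.} From now on $A<\infty$ and $0<\beta\le1/2$. For step functions with bounded support let
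$$
\langle\phi,\varphi\rangle=\iint|u-r|^{\beta-1}\phi(u)\varphi(r)\,du\,dr=c_\beta\int|\xi|^{-\beta}\hat\phi(\xi)\overline{\hat\varphi(\xi)}\,d\xi,
$$
where $c_\beta=\pi^{-1}\Gamma(\beta)\cos(\pi\beta/2)\ge c/\beta$, and let $\|\cdot\|$ be the corresponding norm. If $\phi$ and $\varphi$ are supported on opposite sides of a point, then
\begin{equation}\label{angle}
|\langle\phi,\varphi\rangle|\le\sin(\pi\beta/2)\|\phi\|\|\varphi\|.
\end{equation}
Indeed, after an affine change of variable this is the Schwarz inequality for the form $\cF$ of the weight in Theorem \ref{T3} with $\delta=0$ and $\kappa=\sin^2(\pi\beta/2)$.

Suppose next that $\phi$ and $\varphi$ are carried by intervals $I$ and $I'$, and that $|\ell|+|I||\partial_u\ell|+|I'||\partial_r\ell|\le L$ on the product of their concentric doubles. Then
\begin{equation}\label{smooth}
\Bigl|\iint\ell(u,r)\phi(u)\varphi(r)\,du\,dr\Bigr|\le C\beta L(|I||I'|)^{(1-\beta)/2}\|\phi\|\|\varphi\|.
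\end{equation}
To see this, scale so that $|I|=|I'|=1$ and multiply $\ell$ by smooth cutoffs. By the Plancherel and Schwarz inequalities, the left-hand side is at most $Cc_\beta^{-1}\|\phi\|\|\varphi\|(\iint|\xi\xi'|^\beta|\hat\ell|^2)^{1/2}$. The last factor is bounded by a multiple of the $H^1$ norm of $\ell$.

Let $I_j=(2^j,2^{j+1}]$ and $\varrho=2^{-(1-\beta)/2}\le2^{-1/4}$. Suppose that $\phi$ is carried by $[-2^{i+1},2^{i+1}]$, that $\varphi$ is carried by $I_j$ with $j\ge i$, and that $\phi$ lies to the left of $\varphi$. Using (\ref{angle}) for $j\le i+3$ and (\ref{smooth}) for $j\ge i+4$, we get
\begin{equation}\label{gap}
|\langle\phi,\varphi\rangle|\le C\beta\varrho^{j-i}\|\phi\|\|\varphi\|.
\end{equation}

\noindent
{\it Step 3: the lower bound for $\beta_Q(f)$.} Write $f(u)=m((u,\infty])$, where $m$ is a measure on $(0,\infty]$. By continuity of $Q_{f,\beta}$ it is enough to prove $\cF_f(\phi,\phi)\ge0$ for step functions $\phi$ with compact support in $(0,\infty)$. With $\phi_<=\phi\one_{(0,\tau]}$ and $\phi_>=\phi-\phi_<$, we have
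\begin{equation}\label{mix}
\cF_f(\phi,\phi)=\int\bigl[\|\phi_<\|^2+2\langle\phi_<,\phi_>\rangle\bigr]m(d\tau).
\end{equation}
Put $\phi_j=\phi\one_{I_j}$, $n_j=\|\phi_j\|$, $Y_i=\sum_{j\ge i}\varrho^{j-i}n_j$, $f_i=f(2^i)$ and $\Sigma=\sum_jf_{j+1}n_j^2$.

Let $\tau\in I_i$. By (\ref{angle}), $\|\phi_i\one_{(\tau,\infty)}\|\le2n_i$. By (\ref{gap}), if $\beta$ is smaller than an absolute constant,
\begin{equation}\label{two}
\|\phi_<\|^2\ge\frac12\sum_{j<i}n_j^2,\qquad|\langle\phi_<,\phi_>\rangle|\le C\beta\|\phi_<\|Y_i.
\end{equation}
So the integrand in (\ref{mix}) is at least $\frac14\sum_{j<i}n_j^2-C\beta^2Y_i^2$. For $\tau=\infty$ it is at least $\frac12\sum_jn_j^2$. Since $m(I_i)\le f_i$,
\begin{equation}\label{low}
\cF_f(\phi,\phi)\ge\frac14\Sigma-C\beta^2\sum_if_iY_i^2.
\end{equation}

Muckenhoupt's weighted Hardy inequality \cite{Mu} states that for $\varphi\ge0$,
$$
\int_0^\infty f(u)\Bigl(\int_u^\infty\frac{\varphi(r)}r\,dr\Bigr)^2du\le4M^2\int_0^\infty f\varphi^2.
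$$
Take $\varphi=2^{-j/2}a_j$ on $I_{j+1}$, where $a_j\ge0$, and use $f\ge f_i$ on $I_{i-1}$. This gives
$$
\sum_if_i\Bigl(\sum_{j\ge i}2^{-(j-i)/2}a_j\Bigr)^2\le CM^2\sum_jf_{j+1}a_j^2.
$$
Choose $a_j=n_j+(\varrho-2^{-1/2})Y_{j+1}$ for $j\ge-l$, and $a_j=0$ otherwise. Since $Y_i=n_i+\varrho Y_{i+1}$, the inner sum equals $Y_i$ for $i\ge-l$. As $0\le\varrho-2^{-1/2}\le\beta$, we obtain
$$
\sum_{i\ge-l}f_iY_i^2\le CM^2\Bigl(\Sigma+\beta^2\sum_{i\ge-l}f_iY_i^2\Bigr).
$$
These sums are finite. If $\beta\le c/M$ with $c$ small, we can absorb the last term and let $l\to\infty$, which yields
\begin{equation}\label{hardy}
\sum_if_iY_i^2\le CM^2\Sigma.
\end{equation}
After decreasing $c$, (\ref{low}) shows that $\cF_f(\phi,\phi)\ge0$.

\smallskip\noindent
{\it Step 4: the lower bound for $\beta_S(f)$.} It is enough to show that for $\beta=c/A$ the kernel $U$ in (\ref{U}), with $b=2+\beta$, is positive-definite. For the weight $\one_{(0,\infty)}$, direct integration gives
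$$
U(s,t)=\frac\beta2\int_0^s\!\!\int_0^t\bigl[|u-r|^{\beta-1}+(u+r)^{\beta-1}\bigr]dr\,du.
$$
Subtracting the translate by $\tau$ gives the formula for the weight $\one_{(0,\tau)}$. Hence, for $\phi$ as in Step 3, we must show that
\begin{equation}\label{mixS}
\int\bigl[\|\phi_<\|^2+2\langle\phi_<,\phi_>\rangle+H(\phi_<,\phi_<)+2H(\phi_<,\phi_>)-H_\tau(\phi_>,\phi_>)\bigr]m(d\tau)\ge0,
\end{equation}
where the forms $H$ and $H_\tau$ have kernels $(u+r)^{\beta-1}$ and $(u+r-2\tau)^{\beta-1}-(u+r)^{\beta-1}$, respectively.

We have $H(\phi_<,\phi_<)\ge0$, because $z^{\beta-1}$ is the Laplace transform of a positive measure. By (\ref{gap}), the term $H(\phi_<,\phi_>)=\langle\phi_<(-\,\cdot),\phi_>\rangle$ satisfies the second bound in (\ref{two}). For $\tau\in I_i$ and $i\le j\le j'$,
$$
|H_\tau(\phi_>\one_{I_j},\phi_>\one_{I_{j'}})|\le C\beta\,2^{i-j'}\varrho^{j'-j}n_jn_{j'}.
$$
For $j'\le i+3$ this follows from (\ref{angle}), after reflecting the first function about $\tau$ and about $0$. For $j'\ge i+4$ it follows from (\ref{smooth}) with $L=C2^i2^{j'(\beta-2)}$. Summing, we get
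$$
|H_\tau(\phi_>,\phi_>)|\le C\beta\sum_{j\ge i}2^{i-j}n_j^2.
$$
Moreover, $\sum_{i\le j}2^if_i\le2F(2^{j+1})\le4A\,2^jf_{j+1}$, so the integral of this bound with respect to $m$ is at most $C\beta A\Sigma$. Since $M\le A$, (\ref{hardy}) applies. Thus the left-hand side of (\ref{mixS}) is at least
$$
\Bigl(\frac14-C\beta^2M^2-C\beta A\Bigr)\Sigma,
$$
which is non-negative for $\beta=c/A$ with $c$ small.
\qed

\end{document}
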